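# COMMON ZEROS OF THE τ-FUNCTIONS OF $q$-P$_{\rm VI}$ AND OF ITS SCHLESINGER TRANSFORMS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The τ-functions of a solution of $q$-P$_{\rm VI}$ and of all its Schlesinger transforms fill a five-dimensional lattice. We determine which of them can vanish together when the parameters are generic. If $q$ is not a root of unity at most two can, and we count the solutions with two prescribed zeros. If $q$ is a root of unity infinitely many can. The bound and the count extend to all the equations in Sakai's list with symmetry $D_4$, $D_5$, $E_6$, $E_7$ or $E_8$.

## 1. Introduction.

In [1], Jimbo, Sakai, Ramani and Grammaticos put the $q$-difference sixth Painlevé equation [2] in bilinear form and constructed its Schlesinger transformations. In their notation the equation reads
$$y\underline y=\frac{st(x-a)(x-b)}{(x-c)(x-d)},\qquad \overline xx=\frac{cd(y-p)(y-r)}{(y-s)(y-t)}.\tag{1.1}$$
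Bars denote the shifts $n\to n\pm1$, the parameters $c,d,s,t$ are constant, $a,b,p,r$ vary as $q^n$, and $prcd=qabst$. Guided by singularity confinement [3], they wrote
$$x=\frac{JK}{FG},\qquad y=\frac{PQ}{MN},\tag{1.2}$$
so that each singularity pattern is caused by a zero of one of eight τ-functions.

Since the work of Sakai [4] and of Tsuda and Masuda [5] (see also [6]), these functions and all their Schlesinger transforms are understood as one family $\tau_\lambda$, indexed by the weight lattice $\Lambda=\mathbb Z^5\cup(\mathbb Z+\frac12)^5$ of $D_5$. Each $\tau_\lambda$ vanishes on an exceptional curve of the space of initial conditions. Desiraju and Roffelsen [7] recently realised such τ-functions as Fredholm determinants.

Less is known about the zeros of a given solution on the whole lattice. The intersection numbers of [4] show that neighbouring τ-functions cannot vanish together, and they count the common zeros of two others with multiplicity. Joshi and Roffelsen [8] proved an analytic form of this local exclusion. The co-primeness form of confinement [9] also concerns only two iterates at a time. None of these results bounds the number of zeros of a solution.

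Let us call the parameters *generic* when $a/b$, $c/d$, $a/c$, $p/r$, $p/s$ are algebraically independent over $\mathbb Q(q)$. For generic parameters we shall prove the following.

**(I)** *If $q$ is not a root of unity, then for every solution at most two of the $\tau_\lambda$, $\lambda\in\Lambda$, vanish. In particular, at most two terms of the doubly infinite sequence $\dots,x(n),y(n),x(n+1),\dots$ are equal to $0$ or $\infty$.*

**(II)** *If $q$ is not a root of unity and $\lambda\ne\mu$, the curves $\tau_\lambda=0$ and $\tau_\mu=0$ are transversal. The number of distinct solutions with these two zeros is exactly*
$$\left\lceil|\lambda-\mu|^2/2\right\rceil-1.\tag{1.3}$$

**(III)** *If $q$ is a root of unity, some solution has $x(n)=\infty$ for infinitely many $n$.*

Away from roots of unity, the possible zero sets are therefore the empty set, the single points and the pairs with $|\lambda-\mu|^2>2$.

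The closest results we know of come from algebraic geometry. Van Luijk and Winter [10] bounded the number of concurrent curves among the 240 exceptional curves of a del Pezzo surface of degree one. Ulmer and Urzúa [11] proved transversality for the multiples of a section of a very general elliptic surface, which is an autonomous counterpart of (II).

Section 2 recalls the geometry of (1.1), and section 3 describes its degeneration at resonant parameters. In section 4 we treat the solutions of Riccati type. In section 5 we reduce the general solution to that case and obtain (I)–(III). Section 6 extends the result to other Painlevé equations.

## 2. The lattice of τ-functions.

The material of this section is known [4,5,6]. We fix $q$, take the parameters at $n=0$, and scale $x,y$ so that $c=s=1$. The parameters then form a five-dimensional torus $S$. For $\sigma\in S$, let $X_\sigma$ be the blow-up of $\mathbb P^1\times\mathbb P^1$ at
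$$(a,0),\ (b,0),\ (c,\infty),\ (d,\infty),\ (0,p),\ (0,r),\ (\infty,s),\ (\infty,t),\tag{2.1}$$
in this order. Each point is taken on the strict transform of the lines $x,y=0,\infty$, which gives a meaning to cases such as $a=b$. The $X_\sigma$ are the fibres of a smooth projective family $\mathcal X\to S$. The strict transforms of the four lines form an anticanonical divisor $B$, whose class $\delta$ is nef and satisfies $\delta^2=0$.

Let $h_x,h_y$ be the classes of $x=\rm const$ and $y=\rm const$, and let $e_1,\dots,e_8$ be the classes over the points (2.1). The lattice $L$ orthogonal to the components of $B$ has the basis
$$\begin{gathered}\alpha_0=e_1-e_2,\quad\alpha_1=e_3-e_4,\quad\alpha_2=h_x-e_1-e_3,\\ \alpha_3=h_y-e_5-e_7,\quad\alpha_4=e_5-e_6,\quad\alpha_5=e_7-e_8.\end{gathered}\tag{2.2}$$
Restriction of line bundles to $B$ gives a homomorphism $\chi:L\to{\rm Pic}^0(B)=\mathbb C^*$ with
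$$\big(\chi(\alpha_0),\dots,\chi(\alpha_5)\big)=\Big(\frac ab,\frac dc,\frac ca,\frac ps,\frac rp,\frac st\Big),\qquad\chi(\delta)=q.\tag{2.3}$$
This identifies $S$ with the set of all $\chi$ such that $\chi(\delta)=q$.

The classes $\alpha_0,\dots,\alpha_4$ generate a root system $R$ of type $D_5$, whose scalar product $(\ ,\ )$ is minus the intersection form. In an orthonormal basis they are $\varepsilon_4-\varepsilon_5$, $\varepsilon_4+\varepsilon_5$, $\varepsilon_3-\varepsilon_4$, $\varepsilon_2-\varepsilon_3$, $\varepsilon_1-\varepsilon_2$, and the highest root is $\theta=\varepsilon_1+\varepsilon_2$. The roots of $L$ are $\beta=\gamma+k\delta$, with *finite part* $\gamma\in R$ and $k\in\mathbb Z$. Such a root is positive if $k>0$, or if $k=0$ and $\gamma>0$.

A class $E$ is *exceptional* if $E^2=-1$, $E\cdot\delta=1$ and $E$ is non-negative on the components of $B$. These classes are indexed by $\Lambda$, with $E_0=e_8$ and
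$$E_\lambda\cdot\beta=\beta(\lambda):=(\gamma,\lambda)+k,\qquad E_\lambda\cdot E_\mu=\left\lceil|\lambda-\mu|^2/2\right\rceil-1.\tag{2.4}$$
The reflections $w_\beta(D)=D+(D\cdot\beta)\beta$ generate the affine Weyl group $W$, which acts on the indices by $w_\beta\lambda=\lambda-\beta(\lambda)\gamma$. We call $H_\beta=\{\chi(\beta)=1\}\subset S$ the *wall* of $\beta$. We write $\Delta_\sigma$ for the set of roots whose walls contain $\sigma$, and $W_\sigma$ for the group generated by their reflections.

The simple reflections are realised by the exchanges $a\leftrightarrow b$, $c\leftrightarrow d$, $p\leftrightarrow r$, $s\leftrightarrow t$ and by
$$y\to y\,\frac{x-c}{x-a},\qquad x\to x\,\frac{y-s}{y-p}.\tag{2.5}$$
On its own wall each of them is taken to be the identity. Together with $(x,y)\to(y,1/x)$ they generate the extended group $\widetilde W=W(R)\ltimes\Lambda$. Thus every $w\in\widetilde W$ gives an isomorphism $X_\sigma\to X_{w\sigma}$ which preserves $B$ and acts on classes as $w$, up to an element of $W_\sigma$. The words "by symmetry" will refer to these isomorphisms. The translations are the Schlesinger transformations, and the one by $\varepsilon_3$ is the evolution (1.1).

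For $\sigma$ on no wall, a solution is a point of $X_\sigma\setminus B$, and $\tau_\lambda$ is the section vanishing on the curve of class $E_\lambda$. Its normalisation does not affect its zeros. The functions $P,Q,M,N,K,J,G,F$ of (1.2) correspond to $e_1,\dots,e_8$, and the bilinear equations (3.8) of [1] are linear relations in the pencils $|h_x|$ and $|h_y|$. The indices of these eight functions are $\frac12(1,1,1,\pm1,\pm1)$, $\varepsilon_2$, $\varepsilon_1$, $\varepsilon_1+\varepsilon_2$ and $0$. They are distinct modulo $\varepsilon_3$, so the second sentence of (I) follows from the first.

## 3. Degeneration on the walls.

Until the proof of (III) we assume that $q$ is not a root of unity. Then $\Delta_\sigma$ is a finite root system.

Let $\Bbbk$ be the algebraic closure of $\mathbb Q(q)$. A point of an irreducible $\Bbbk$-variety is *generic* if it lies in no proper $\Bbbk$-subvariety. Suppose that the finite parts of some roots form part of a basis of the root lattice of $R$. The intersection of their walls is then a translate of a subtorus, hence irreducible, and at a generic point of it $\Delta_\sigma$ consists of the roots in their integer span. All the intersections used in section 4 are of this kind.

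We first recall the curves disjoint from $B$ [4,12]. An irreducible one has $\chi=1$, so its class is not a multiple of $\delta$. By adjunction it is a smooth rational curve of square $-2$. We call these curves *nodal* and denote them by $C_i$.

Conversely, let $\beta\in\Delta_\sigma$. If neither $\beta$ nor $-\beta$ were effective, Riemann–Roch and Serre duality would make all the cohomology of $\mathcal O(\beta)$ and $\mathcal O(\beta-B)$ vanish. This contradicts $H^0(\mathcal O_B)\ne0$. The effective root is the positive one, since the order of the blow-ups provides an ample class positive on (2.2). A divisor representing it has the form $kB+\sum n_iC_i$, and $q^k=1$ forces $k=0$.

Hence the $C_i$ are the simple roots of $\Delta_\sigma$, and each positive $\beta\in\Delta_\sigma$ is represented by a unique effective divisor $C_\beta$. By uniqueness these divisors form a flat family $\mathcal C_\beta$ over $H_\beta$.

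Call $\lambda$ *dominant* at $\sigma$ if $E_\lambda\cdot C_i\ge0$ for all $i$. Every $W_\sigma$-orbit contains exactly one dominant point, denoted by $\lambda^+$, and $0$ is always dominant.

*For dominant $\lambda$, the class $E=E_\lambda$ is represented by a smooth rational curve, and by no other effective divisor.* Indeed, Riemann–Roch gives $E=E'+D$, where $E'$ is irreducible, $E'\cdot\delta=1$, and $D$ is supported on $B$ and the $C_i$. In the identity
$$-1=E'^2+E'\cdot D+E\cdot D$$
the first term on the right is at least $-1$ and the others are non-negative. So $E'\cdot D=E\cdot D=0$, whence $D^2=0$. Then $D$ is a multiple of $\delta$, and $E\cdot D=0$ gives $D=0$.

To follow the other classes we use the elementary modification, or *flop*, of Atiyah and of Burns and Rapoport [13]. Consider a smooth family of surfaces over a disc with coordinate $z$. Let $C$ be a nodal curve of class $\beta$ in the central fibre which does not extend to the nearby fibres. For a family pulled back from $S$, this holds if the punctured disc avoids $H_\beta$. Contracting $C$ gives a singularity $u_1u_2=u_3^2-f(z)^2$, and the flop is its other small resolution. It has the following properties.

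* The two families are isomorphic outside $C$ and the new curve $C^+$. A section through $C$ therefore becomes a section through $C^+$.
* This isomorphism extends to an identification of the central fibres, with $C^+=C$.
* A divisor flat over the disc and of class $D$ becomes one of class $w_\beta D$.
* If $f$ has a simple zero, the blow-ups of the two families along $C$ and $C^+$ coincide, with exceptional divisor $C\times C^+$.

The last case occurs for a disc transversal to $H_\beta$. Otherwise $C$ would extend over $\mathbb C[z]/(z^2)$, still disjoint from $B$, and we would have $\chi(\beta)\equiv1\bmod z^2$.

Now let $\mathcal E_\lambda\subset\mathcal X$ be the closure of the curve $E_\lambda$ of the generic fibre. We claim that for every $\sigma$
$$\mathcal E_\lambda|_{X_\sigma}=E_{\lambda^+}+\sum_in_i(\lambda)C_i.\tag{3.1}$$
Take a point $\xi\in\mathcal E_\lambda$ over $\sigma$ lying on no nodal curve. Choose a disc in $\mathcal E_\lambda$ centred at $\xi$, whose other points avoid the walls through $\sigma$ and lie over the open set where $\mathcal E_\lambda$ is flat. Pull the family back to this disc, and remove from the pull-back of $\mathcal E_\lambda$ any multiple of the central fibre. The remaining divisor contains $\xi$. Flop nodal curves on which it is negative until its class is dominant. Its central fibre is then the curve $E_{\lambda^+}$, and nothing has changed near $\xi$. So $\xi\in E_{\lambda^+}$, which proves (3.1).

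Comparing classes gives $\lambda=\lambda^+-\sum n_i(\lambda)\gamma_i$, where $\gamma_i$ is the finite part of $C_i$. Choose vectors $\omega_i$ with $(\omega_i,\gamma_j)=\delta_{ij}$. Since all the $n_i$ are non-negative,
$$n_i(\lambda)=\max_{w\in W_\sigma}(\omega_i,w\lambda-\lambda).\tag{3.2}$$
In particular, *$n_i$ is a convex function of $\lambda$.*

## 4. Zeros of the Riccati solutions.

The points of a nodal curve $C_\beta$ are the solutions of Riccati type. For dominant $\mu$, the function $\tau_\mu$ restricts to $C_\beta\cong\mathbb P^1$ as a polynomial of degree $\beta(\mu)$. Such polynomials can be written as Casorati determinants [14], but we shall study them by degeneration only.

We begin with two nodal curves $C_\beta$, $C_{\beta'}$ meeting at a point, $\sigma$ being generic on $H_\beta\cap H_{\beta'}$. Let us show that no dominant $E_\mu$ passes through this point. By symmetry we may take $\mu=0$. We may also assume $\beta(0),\beta'(0)>0$, since otherwise $E_0$ is disjoint from one of the two curves.

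The finite parts of $\beta,\beta'$ span an $A_2$, which lies in an $A_3$. So there is $\eta\in R$ with $\eta\cdot\beta=1$ and $\eta\cdot\beta'=-1$. For the pair $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\varepsilon_3$, for instance, take $\eta=\varepsilon_2-\varepsilon_4$. Changing the sign of $\eta$ and exchanging $\beta,\beta'$ if necessary, we make $\eta$ positive.

At a generic point of $H_\beta\cap H_{\beta'}\cap H_\eta$ the nodal curves form a chain $C_\beta,C_\eta,C_{\beta'-\eta}$. There $C_\beta\cap C_{\beta'}$ lies on $C_\eta$, which is disjoint from $E_0$ because $\eta(0)=0$. The closed condition $E_0\cap C_\beta\cap C_{\beta'}\neq\emptyset$ thus fails at a point of $H_\beta\cap H_{\beta'}$, and so it fails generically. We have shown:

**(4.1)** *If $\beta,\beta'$ are positive roots with $\beta\cdot\beta'=1$ and $\sigma$ is generic on $H_\beta\cap H_{\beta'}$, then no dominant $E_\mu$ contains the point $C_\beta\cap C_{\beta'}$.*

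Next we take $\sigma$ generic on a single wall $H_\beta$, with $\beta$ positive, and a point $\mu$ with $\beta(\mu)=m>0$. By symmetry we may assume $\mu=0$ and $\beta=\theta+m\delta$. Then
$$Z=\mathcal E_0\cap\mathcal C_\beta$$
is a divisor in a $\mathbb P^1$-bundle over $H_\beta$, and it contains no fibre. So it is finite and flat of degree $m$. We shall prove that it is reduced and irreducible. Let $Z'$ be a reduced irreducible component of $Z$. It is likewise finite and flat, of some degree $\ell$ with $1\le\ell\le m$.

Suppose that $\beta=\beta'+\beta''$ with $\beta',\beta''$ positive roots, so that $C_\beta=C_{\beta'}+C_{\beta''}$ over $H_\beta\cap H_{\beta'}$. The open part of this variety where $E_0\cap C_{\beta'}\cap C_{\beta''}=\emptyset$ is connected, and it is non-empty by (4.1). Over it $Z'$ splits into two disjoint pieces. The piece lying on $C_{\beta'}$ therefore has a constant degree, which we call $\ell(\beta')$.

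We now use a $D_4$ subsystem of $R$. Put
$$\eta_0=\varepsilon_2-\varepsilon_3,\quad\eta_1=\varepsilon_1-\varepsilon_2,\quad\eta_2=\varepsilon_3-\varepsilon_4,\quad\eta_3=\varepsilon_3+\varepsilon_4,$$
so that $\theta=2\eta_0+\eta_1+\eta_2+\eta_3$. For $i=1,2,3$ and $0\le j\le m$, define $\ell_i(j)=\ell(\eta_0+\eta_i+j\delta)$.

Given non-negative integers with $j_1+j_2+j_3=m$, take a generic point of the intersection of the walls of $\eta_0$ and of the three roots $\eta_i+j_i\delta$. The corresponding nodal curves $C_0,\dots,C_3$ satisfy
$$C_\beta=2C_0+C_1+C_2+C_3.$$
The curves $C_1,C_2,C_3$ are disjoint, and $E_0$ misses $C_0$. So this point belongs to each of the three open sets used to define the $\ell_i(j_i)$, and $\ell_i(j_i)$ is the degree of the part of the fibre of $Z'$ on $C_i$. Therefore
$$\ell_1(j_1)+\ell_2(j_2)+\ell_3(j_3)=\ell,\qquad\ell_i(0)=0.\tag{4.2}$$
Comparing the triples $(j+1,0,m-j-1)$ and $(j,1,m-j-1)$, we find $\ell_1(j+1)=\ell_1(j)+\ell_2(1)$. Hence $\ell=\ell_1(m)=m\,\ell_2(1)$, which forces $\ell=m$. So $Z$ is reduced and irreducible. In particular $E_0$ meets $C_\beta$ in $m$ distinct points at $\sigma$.

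Suppose now that a second dominant curve $E_\nu$ passes through one of these points. Choosing suitably which of the two curves is moved to the origin, we may assume $\beta(\nu)\le m$. Since $\sigma$ is generic and $Z$ is irreducible, $Z\subset\mathcal E_\nu$. This gives $\beta(\nu)=m$, that is $(\theta,\nu)=0$.

The roots $\gamma\in R$ with $(\gamma,\theta)=1$ are positive, span $\mathbb R^5$, and are permuted by $\gamma\to\theta-\gamma$. As $\nu\ne0$, one of them has $(\gamma,\nu)\le-1$. The roots $\beta'=\gamma+\delta$ and $\beta''=\beta-\beta'$ are then positive, and
$$\beta'(0)=1,\qquad\beta'(\nu)\le0.$$
Over a generic point of $H_\beta\cap H_{\beta'}$, the point $\xi=E_0\cap C_{\beta'}$ belongs to $Z$, hence to $\mathcal E_\nu$.

If $\beta'(\nu)=0$, then $\nu$ is dominant there and $E_\nu$ is disjoint from $C_{\beta'}$, a contradiction.

If $\beta'(\nu)<0$, take a disc in $Z$ centred at $\xi$ and otherwise off $H_{\beta'}$, and flop $C_{\beta'}$. The divisors $\mathcal C_\beta$ and $\mathcal E_\nu$ acquire the classes $w_{\beta'}\beta=\beta''$ and $E_{\nu'}$, where $\nu'=w_{\beta'}\nu$. The point $\nu'$ is dominant, because $\beta'(\nu')>0$ and $\beta''(\nu')=m$. The section defined by the disc now passes through a point of $C_{\beta'}\cap C_{\beta''}\cap E_{\nu'}$, which contradicts (4.1).

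We have thus obtained the result for Riccati solutions:

**(4.3)** *For $\beta$ positive and $\sigma$ generic on $H_\beta$, the curves $E_\mu$ with $\beta(\mu)\ge0$ are transversal to $C_\beta$, and no two of them meet at a point of $C_\beta$.*

## 5. Zeros of the general solution.

Let $\sigma$ be generic in $S$, and let $\xi\in X_\sigma$ lie on two exceptional curves. By symmetry these are $E_0$ and $E_\lambda$, with $\lambda\ne0$. Let $\Gamma$ be the smallest closed $\Bbbk$-subvariety of $\mathcal X$ containing $\xi$. It is a five-dimensional component of $\mathcal E_0\cap\mathcal E_\lambda$, it maps onto $S$, and it lies in $\mathcal E_\nu$ whenever $\xi\in E_\nu$. Our aim is to find a Riccati solution on $\Gamma$.

We first construct a parameter value at which every point of $\mathcal E_0\cap\mathcal E_\lambda$ lies on a nodal curve. Let $\rho$ be a Coxeter element of $R$. It is orthogonal and has no eigenvalue 1, so $A=(1-\rho)^{-1}$ exists and satisfies $A+A^T=1$.

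The shortest non-zero vectors congruent to $\lambda$ modulo the root lattice span $\mathbb R^5$ and have squared length at most 2. Choose one of them, $\kappa$, with $(A\kappa,\lambda)\ne0$. By (2.4), $E_\kappa\cdot E_0=0$. The map $u\to\kappa+\rho(u-\lambda)$ belongs to $W$, sends $\lambda$ to $\kappa$, and fixes the rational point $v=\lambda+A(\kappa-\lambda)$. Using $2(A\lambda,\lambda)=|\lambda|^2$ we find
$$|v|^2-|v-\lambda|^2=2(A\kappa,\lambda)\ne0.\tag{5.1}$$

Fix a value of $\log q$ and define $\sigma_0\in S$ by $\chi(\beta)=q^{\beta(v)}$. Since $q$ is not a root of unity, $\Delta_{\sigma_0}$ consists of the roots vanishing at $v$. Stabilisers in an affine Weyl group are generated by reflections, so $W_{\sigma_0}$ is the stabiliser of $v$ in $W$. At $\sigma_0$ we therefore have $\lambda^+=\kappa^+$, while $\lambda^+\ne0$ by (5.1). Moreover (3.1), applied to $\kappa$, gives
$$E_{\lambda^+}\cdot E_0\le E_\kappa\cdot E_0=0.$$
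So the curves $E_{\lambda^+}$ and $E_0$ are disjoint. The fibre of $\Gamma$ over $\sigma_0$ is thus finite and non-empty, and any point $\xi_0$ of it lies on a nodal curve $C_i$ with $n_i(\lambda)>0$.

Next we pass from $\sigma_0$ to a generic point of one wall. Choose $\alpha\in R$ with $(\alpha,\lambda-v)\ne\pm1$. This is possible, because a linear form cannot take values $\pm1$ on two roots and on their sum. By the convexity (3.2), one of the points $\lambda'=\lambda\pm\alpha$ has $n_i(\lambda')>0$, and so $\xi_0\in\mathcal E_{\lambda'}$. On the other hand $E_\lambda\cdot E_{\lambda'}=0$, so $\mathcal E_\lambda$ and $\mathcal E_{\lambda'}$ meet only over the walls.

It follows that a component of $\Gamma\cap\mathcal E_{\lambda'}$ through $\xi_0$ has dimension four. Its fibre over $\sigma_0$ is finite, so its image is an irreducible hypersurface of $S$. Being contained in the countable union of the walls, this image is a wall $H_\beta$. We take $\beta$ positive, and we note that $\beta(v)=0$ because $\sigma_0\in H_\beta$.

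Let $\xi_1$ be a point of $\Gamma\cap\mathcal E_{\lambda'}$ over a generic point $\sigma_1$ of $H_\beta$. The integers $\beta(\lambda)$ and $\beta(\lambda')$ cannot have strictly opposite signs. For that, the finite part of $\beta$ would have to be $\pm\alpha$ with $\beta(\lambda)=\pm1$, which the choice of $\alpha$ excludes. So at $\sigma_1$ a single element of $\{1,w_\beta\}$ makes both $\lambda$ and $\lambda'$ dominant, and the two resulting curves are disjoint. By (3.1), $\xi_1$ must lie on $C_\beta$. As it also lies on $E_0$, we have $\beta(0)>0$, and then (4.3) gives $\beta(\lambda)<0$. Thus:

**(5.2)** *$\Gamma$ contains a point $\xi_1\in C_\beta$ over a generic point $\sigma_1$ of a wall with $\beta(\lambda)<0<\beta(0)$.*

We can now prove (I). Suppose that $\xi$ lies on a third curve $E_\nu$, so that $\Gamma\subset\mathcal E_\nu$. If $\beta(\nu)\ge0$, then $\xi_1\in E_0\cap E_\nu\cap C_\beta$, contrary to (4.3). If $\beta(\nu)<0$, take a disc in $\Gamma$ centred at $\xi_1$ and otherwise off $H_\beta$, and flop $C_\beta$. The section then passes through a point of $E_{w_\beta\lambda}\cap E_{w_\beta\nu}\cap C_\beta$. Both indices are dominant, so this again contradicts (4.3). This proves (I).

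For (II), take a disc in $S$ transversal to $H_\beta$ at $\sigma_1$, and blow up $C=C_\beta$ in the family over this disc. By (4.3), $\mathcal E_0$ meets $C$ transversally, and the flop of $\mathcal E_\lambda$ meets $C^+$ transversally. Their pull-backs therefore cut $C\times C^+$ in reduced unions of lines, belonging to opposite rulings. Hence the two divisors are transversal near $C\times C^+$.

The part of $\Gamma$ over the disc has dimension at least one at $\xi_1$. Since it lies in $\mathcal E_0$, it meets $C$ in finitely many points. It thus contains points off $C$ and arbitrarily close to $C$, and at these points $\mathcal E_0$ and $\mathcal E_\lambda$ are transversal. So $\Gamma$ has multiplicity one in $\mathcal E_0\cap\mathcal E_\lambda$. In characteristic zero the map $\Gamma\to S$ is generically étale, so $\xi$ is a simple point of $E_0\cap E_\lambda$.

Finally $\xi\notin B$. Otherwise $E_\lambda-E_0$ would be a non-zero element of $L$ with $\chi=1$, whereas $\chi$ is injective for generic $\sigma$. The intersection number (2.4) therefore counts distinct solutions, and (II) follows.

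Some condition on the parameters is needed, even off the walls. The curves
$$x=c,\qquad y=s,\qquad y=\frac{pd(x-a)}{a(x-d)}$$
have the exceptional classes $h_x-e_3$, $h_y-e_7$ and $h_x+h_y-e_1-e_4-e_5$. They are concurrent when $as(c-d)=pd(c-a)$.

It remains to prove (III). If $q$ has finite order $k$, then $|kB|$ is a pencil of curves of genus one [4], and the $k$-th iterate of (1.1) is an automorphism of $X_\sigma$ preserving this pencil. The $j$-invariant has a pole at the fibre $kB$, so it is not constant, and the action on the base has finite order. Some iterate therefore acts on the smooth fibres as translation by a section $\zeta$ of the Jacobian fibration.

On some smooth fibre $\zeta$ has finite order. This is clear if $\zeta$ is a torsion section. If it is not, the intersection number of $n\zeta$ with the zero section grows like $n^2$ [15], while in characteristic zero its local contribution at each of the finitely many singular fibres stays bounded. The curve $e_8$ meets the corresponding fibre of the pencil, and any point of intersection is periodic. This gives a solution with $x(n)=\infty$ for infinitely many $n$.

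## 6. Extension to the other equations of types $D$ and $E$.

The proofs of (I) and (II) did not use the explicit form of (1.1). They used the period map $\chi$, the formulas (2.4) and the Weyl group symmetry, together with four properties of $R$:

* every $A_2$ lies in a parabolic $A_3$;
* $\theta$ is the highest root of a parabolic $D_4$ whose simple roots are positive;
* the roots with $(\gamma,\theta)=1$ span the space;
* the shortest non-zero weights in each class modulo the root lattice have squared length at most 2.

Here parabolic means conjugate to the system of a subdiagram. All four properties hold for $D_4$, $E_6$, $E_7$ and $E_8$. The group $\mathbb C^*$ may be replaced by $\mathbb C$ or by an elliptic curve, provided $\chi(\delta)$ has infinite order. The powers of $q$ defining $\sigma_0$ are then replaced by a homomorphism from $\mathbb Q$ sending 1 to $\chi(\delta)$, which exists because these groups are divisible.

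The required families and their symmetries are those of [4]. For the seven equations of type $E$, one takes a reduced plane cubic $B$ and blows up $3k$ smooth points on each component of degree $k$. The last point of each component is kept fixed, and the other points and the embedding of $B$ are parametrised by $\chi$. The simple reflections are exchanges of consecutive points on a component and one quadratic transformation. For $D_4$ one takes Okamoto's space of initial conditions for P$_{\rm VI}$ at a fixed time $t_0$, with its Bäcklund transformations [16]. In every case an exceptional class is $W$-conjugate to the last exceptional curve on one of the simple components of $B$, and this curve can serve as $E_0$.

Let $\Bbbk$ now be a countable algebraically closed field of definition of $B$, of $\chi(\delta)$ and, for $D_4$, of $t_0$. Sections 3–5 then give:

*For symmetry type $D_4$, $D_5$, $E_6$, $E_7$ or $E_8$, with $\chi(\delta)$ of infinite order and generic parameters, any two exceptional curves are transversal and no three have a common point.*

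This includes the elliptic Painlevé equation. In particular, on the plane blown up at nine very general points the infinitely many $(-1)$-curves have neither tangencies nor triple points. For the differential equation P$_{\rm VI}$ it shows that at most two Schlesinger transforms of a τ-function vanish at $t_0$, when the four exponents are algebraically independent over $\mathbb Q(t_0)$.

## 7. Conclusion.

The bilinear form of [1] describes each singularity of $q$-P$_{\rm VI}$ separately. For generic parameters we have determined how these singularities can be combined, over all times and all Schlesinger transformations. When $q$ is not a root of unity a solution has at most two, and (1.3) gives the exact number of solutions for each pair. At roots of unity, including the autonomous case, there is no bound.

Our argument needs the whole parameter space and a $D_4$ subsystem. It therefore does not cover the symmetric reduction $q$-P$_{\rm III}$ of [1], whose parameters are not generic, or the equations with symmetry of type $A$. We also do not know whether every solution has finitely many zeros on $\Lambda$ for arbitrary parameters off the walls, $q$ not being a root of unity. Finally, it would be interesting to know whether the solutions counted by (1.3) are all conjugate over the field of the parameters, as the Riccati solutions of section 4 are.
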